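\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cL}{\mathcal{L}}

\title[Log-concavity and sharp strict unimodality]{Log-concavity and the sharp strict\\ unimodality of $q$-binomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification.} Primary: 05A16; Secondary: 05A17, 05A20.\\\indent
{\em Key words and phrases.} $q$-binomial coefficient; Gaussian polynomial; unimodality; log-concavity; Kronecker coefficient.}

\begin{document}

\begin{abstract}
By a theorem of I. Pak and G. Panova, reproved by F. Zanello, the coefficients $c_k$ of $\binom{a+b}{b}_q$ are strictly unimodal for all $a\ge b\ge 5$, apart from nine pairs $(a,b)$. We determine the ratio $(c_k-c_{k-1})/c_k$ up to absolute constant factors in this entire range, and give uniform asymptotic formulas for $c_k-c_{k-1}$. The main step is to show that, for all $a\ge b\ge 5$, the $c_k$ are log-concave for $K\le k\le ab-K$, where $K$ is an absolute constant. When $b$ is large one can take $K=26$. Both 5 and 26 are best possible. As further applications, we prove that the differences $c_k-c_{k-1}$ are themselves log-concave from a bounded degree on when $b\ge 7$, and we obtain the higher Tur\'an inequalities outside of boundedly many degrees when $b$ is large.
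\end{abstract}

\maketitle

A sequence of positive numbers $u_0,u_1,\dots,u_n$ is \emph{log-concave at $k$} if $u_k^2\ge u_{k-1}u_{k+1}$. If this holds for all $k$, then the sequence is \emph{unimodal}: it weakly increases and then weakly decreases. For integers $a\ge b\ge 2$, consider the \emph{$q$-binomial coefficient}
$$G(q)=\binom{a+b}{b}_q=\prod_{j=1}^b\frac{1-q^{a+j}}{1-q^j}=\sum_{k=0}^{ab}c_kq^k .$$
Here $c_k=c_{ab-k}$ counts the partitions of $k$ inside an $a\times b$ rectangle, and we set $c_k=0$ for $k\notin[0,ab]$. The unimodality of the $c_k$ goes back to J.J. Sylvester \cite{Sy}. K. O'Hara \cite{Oh} found a combinatorial proof, which D. Zeilberger \cite{Ze} turned into the KOH identity.

We will work with a different, classical decomposition of $G(q)$. Write $[n]_q=1+q+\dots+q^{n-1}$. The next lemma is the expansion of the complete symmetric functions in power sums, evaluated at $1,q,\dots,q^a$ (see \cite[I.2]{Ma}).

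\begin{lemma}\label{cyc}
We have
$$\sum_{n\ge 0}\binom{a+n}{n}_qu^n=\prod_{j=0}^a\frac1{1-uq^j}=\exp\Big(\sum_{m\ge1}[a+1]_{q^m}\frac{u^m}{m}\Big).$$
Consequently, $b!\,G(q)=\sum_{w\in S_b}\prod_{Z}[a+1]_{q^{|Z|}}$, where $Z$ runs over the cycles of $w$.
\end{lemma}

For $k\le ab/2$, the \emph{gap} $\delta_k=c_k-c_{k-1}$ equals the Kronecker coefficient $g((a^b),(a^b),(ab-k,k))$. I. Pak and G. Panova \cite{PP} used this to prove \emph{strict} unimodality: $\delta_k\ge1$ for all $2\le k\le ab/2$ precisely when $a=b=2$, or when $b\ge5$ and $(a,b)$ is none of
\begin{equation}\label{nine}
(6,5),\ (10,5),\ (14,5),\ (6,6),\ (7,6),\ (9,6),\ (11,6),\ (13,6),\ (10,7).
\end{equation}
F. Zanello \cite{Za} derived this theorem from the KOH identity, and showed that the gaps can be arbitrarily large (see also \cite{Dh,KUW}). The best general lower bound we know of is $\delta_k>0.004\cdot 2^{\sqrt s}s^{-9/4}$, where $b\ge 8$ and $s=\min(2k,b^2)$ \cite{PP2}. It does not have the right exponential order.

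Sharp estimates are known in particular regimes. S. Melczer, Panova and R. Pemantle \cite{MPP} found the asymptotics of $\delta_k$ when $a\asymp b$, $k\asymp b^2$ and $(ab/2-k)/b\to\infty$. R. Stanley and Zanello \cite{SZ} did so when $b\ge 6$ is fixed and even and $ab/2-k$ is fixed. As for log-concavity, K. Ono \cite{On} obtained it, along with the higher Tur\'an inequalities, when $a\asymp b\to\infty$ and $|k-ab/2|=O(b^{3/2})$. For the partition function $p(k)$, which is the case $a=b=\infty$, J.-L. Nicolas \cite{Ni} and S. DeSalvo and Pak \cite{DP} proved log-concavity at every $k\ge 26$.

In this note we remove these restrictions on $a$, $b$ and $k$. Set $N_k=\min(b,\sqrt k)$. Our main result, Theorem \ref{main}, states that
$$c_k-c_{k-1}\ \asymp\ \frac{ab-2k+1}{ab}\cdot\frac{N_k}{k}\cdot c_k\qquad(2\le k\le ab/2),$$
with absolute constants, whenever $b\ge5$ and $(a,b)$ is not in (\ref{nine}). It also gives the asymptotics of $\delta_k$, both for $N_k\to\infty$ and for fixed $b$. We deduce it from Theorem \ref{lc}, which says that for $b\ge 5$ log-concavity can fail only in a bounded number of degrees at either end. We have not computed the constants. In particular, we do not determine the least $b$ from which log-concavity holds throughout $26\le k\le ab-26$.

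The notations $O$, $\ll$ and $\asymp$ involve absolute constants, unless a dependence is indicated. For any sequence $u$, put $\nabla u_n=u_n-u_{n-1}$ and
\begin{equation}\label{L}
\cL u_n=u_n^2-u_{n-1}u_{n+1}=\nabla u_n\nabla u_{n+1}-u_n\nabla^2u_{n+1}.
\end{equation}
For real $t$, let $\psi(t)=\log G(e^{-t})$. Then $\mu(t)=-\psi'(t)$ and $\sigma^2(t)=\psi''(t)$ are the mean and the variance of the distribution proportional to $c_ne^{-tn}$. With $\beta(x)=x/(e^x-1)$ and $v(x)=(x/2)^2/\sinh^2(x/2)$, we have
\begin{equation}\label{ms}
\mu(t)=\frac1t\sum_{j=1}^b\big(\beta(jt)-\beta((a+j)t)\big),\qquad
\psi''(t)=\frac1{t^2}\sum_{j=1}^b\big(v(jt)-v((a+j)t)\big).
\end{equation}
The function $\mu$ is a decreasing bijection from $\mathbb R$ to $(0,ab)$. We denote its inverse by $\tau$ and write $\sigma_x=\sigma(\tau(x))$. Thus $\tau'(x)=-\sigma_x^{-2}$ and, by symmetry, $\tau(ab-x)=-\tau(x)$. Since $\mu(1)<\int_0^\infty\beta=\pi^2/6<2$, we have $0\le\tau(x)\le1$ for $2\le x\le ab/2$.

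The next three lemmas deal with large $N_k$. In them, $0\le t\le 1$ and
$$N=\min(b,1/t),\qquad L=\min(a,1/t),$$
where $1/0=\infty$. Note that $1\le N\le L$, and that either $N=b$ or $N=L=1/t$.

\begin{lemma}\label{scale}
We have $\mu(t)\asymp NL$, $\sigma^2(t)\asymp NL^2$ and $N\asymp\min(b,\sqrt{\mu(t)})$. Moreover, $\psi$ extends analytically to the disc $|z-t|<1/(2L)$, and $|\psi^{(m)}(z)|\ll NL^m$ for $m=3,4$ and $|z-t|\le 1/(4L)$.
\end{lemma}

\begin{proof}
By continuity, it suffices to prove the bounds on $\mu$ and $\sigma$ for $t>0$. The functions $\beta$ and $v$ decrease on $[0,\infty)$, so all terms in (\ref{ms}) are positive. On $[0,2]$ we have $-\beta'(x)\gg1$ and $-v'(x)\gg x$. If $j\le N$, the interval $[jt,jt+Lt]$ lies in both $[0,2]$ and $[jt,(a+j)t]$. Hence each such $j$ contributes $\gg L$ to $\mu$ and $\gg L^2$ to $\sigma^2$, which proves the lower bounds.

Next, $\mu\le ab/2$ and $\mu\le t^{-1}\sum_{j\le b}\beta(jt)\ll N/t$. The first bound if $L=a$, and the second if $L=1/t$, gives $\mu\ll NL$. So $\mu\gg b^2$ if $N=b$, and $\mu\asymp N^2$ otherwise. In both cases $N\asymp\min(b,\sqrt\mu)$.

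Now let $|z-t|<1/(2L)$, and consider the formula (\ref{ms}) for $\psi''(z)$. If $L=a$, all arguments of $v$ lie in the disc $|x|\le3$, where $v$ is analytic and $v(x)=1+O(|x|^2)$. Hence $|\psi''(z)|\ll ba^2=NL^2$. If $L=1/t$, then $|z|\ge t/2$ and all arguments lie in the sector $|\arg x|\le\pi/6$, where $v$ is analytic and $|v(x)|\ll e^{-|x|/2}$. Hence $|\psi''(z)|\ll L^2\sum_{j\le b}e^{-jt/4}\ll NL^2$. This gives the analytic extension and the upper bound on $\sigma^2$. The remaining bounds follow from Cauchy's estimates.
\end{proof}

The key to uniformity is the following pair of estimates. Both come from isolating, in Lemma \ref{cyc}, the contribution of the fixed points.

\begin{lemma}\label{minor}
Let $r=e^{-t}$ and $\phi(\theta)=G(re^{i\theta})/G(r)$. There are absolute constants $\gamma,C>0$ such that, for $0<|\theta|\le\pi$,
\begin{align}
|\phi(\theta)|&\ll N^2\exp\big(-\gamma N\min(1,L^2\theta^2)\big),\label{m1}\\
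|\phi(\theta)|&\le \big(C/(L|\theta|)\big)^b+(Cb/L)^{b/2}.\label{m2}
\end{align}
\end{lemma}

\begin{proof}
Write $q=re^{i\theta}$, and note that $[n]_r\asymp\min(n,1/t)$ for $n\ge1$. Since $|\phi|\le1$, in proving (\ref{m1}) we may assume $N\ge2$. Put $Q(q)=q+\dots+q^a$ and
$$F(u,q)=\prod_{j=1}^a\frac1{1-uq^j}=\exp\Big(\sum_{m\ge1}Q(q^m)\frac{u^m}m\Big).$$
By Lemma \ref{cyc}, $G(q)$ is the sum of the coefficients of $u^0,\dots,u^b$ in $F(u,q)$. Replacing each $Q(q^m)$ by its modulus majorizes these coefficients, and $|Q(q^m)|\le Q(r^m)$. Therefore, for $0<u<1$,
\begin{equation}\label{maj}
|G(q)|\le u^{-b}F(u,r)\exp\big(-u(Q(r)-|Q(q)|)\big).
\end{equation}

We choose $u=[b]_r/[a+b]_r$. Since $[a]_r\le[a+b]_r\le2[a]_r$, we have $uQ(r)\asymp[b]_r\asymp N$. Also, $1-ur\gg1/N$. Indeed, $1-ur\ge1-r\gg t$, which suffices if $N=1/t$; and if $N=b$, then $1-ur\ge1-u=r^b[a]_r/[a+b]_r\ge1/(2e)$.

Let $h_n=\binom{a+n}{n}_r$ and $h_{-1}=0$. The ratio $h_n/h_{n-1}=1+r^n[a]_r/[n]_r$ decreases for $n\ge 1$ and equals $1/u$ at $n=b$. Thus $h_nu^n\le h_bu^b=G(r)u^b$ for all $n$. It follows that every term of
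$$F(u,r)=\sum_{n\ge0}(h_n-h_{n-1})u^n$$
lies between $0$ and $G(r)u^b$. If we use these terms as weights, the mean of $n$ is
$$E=\sum_{j=1}^a\frac{ur^j}{1-ur^j}\le\frac{uQ(r)}{1-ur}\ll N^2.$$
By Markov's inequality, the terms with $n\le 2E$ make up at least half of the sum. Hence $u^{-b}F(u,r)\ll N^2G(r)$.

It remains to bound the exponent in (\ref{maj}). With $n=\lfloor L/2\rfloor\ge 1$, we have
$$Q(r)^2-|Q(q)|^2=\sum_{j,l=1}^ar^{j+l}\big(1-\cos((j-l)\theta)\big)\ge e^{-2}n\sum_{s=1}^n(1-\cos s\theta),$$
by keeping only the pairs with $1\le l\le n$ and $1\le j-l\le n$. The last sum is $\gg n\min(1,n^2\theta^2)$. To see this, use $1-\cos x\ge2x^2/\pi^2$ if $n|\theta|\le\pi$, and $\sum_{s=1}^n\cos s\theta\le\pi/(2|\theta|)<n/2$ otherwise. Since $Q(r)\asymp L$, we obtain $Q(r)-|Q(q)|\gg Q(r)\min(1,L^2\theta^2)$. Together with $uQ(r)\asymp N$, this proves (\ref{m1}).

For (\ref{m2}), let $P=[a+1]_r\asymp L$ and $\rho=|[a+1]_q|/P$. Then $\rho\le 2/(P|1-q|)\ll1/(L|\theta|)$. Thus it is enough to show that $|\phi(\theta)|\le(e^2\eta)^b$, where $\eta=\max(\rho,\sqrt{b/P})$. This is trivial if $\eta>1/2$. Otherwise, take $u=b/(P\eta)\le\sqrt{b/P}\le1/2$. Majorizing the exponential in Lemma \ref{cyc}, we get
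$$|G(q)|\le u^{-b}\exp\Big(\rho Pu+P\sum_{m\ge2}\frac{u^m}m\Big)\le u^{-b}\exp(\rho Pu+Pu^2)\le(P\eta/b)^be^{2b}.$$
The identity permutation alone gives $G(r)\ge P^b/b!\ge(P/b)^b$, and the claim follows.
\end{proof}

\begin{lemma}\label{llt}
Fix integers $m\ge0$ and $j$. Let $2\le k\le ab/2$, $t=\tau(k)$, $g_n=c_ne^{-tn}/G(e^{-t})$ and $\chi(y)=e^{-y^2/2}$. If $N_k$ is large enough in terms of $m$, then
$$\sqrt{2\pi}\,\sigma_k^{m+1}\,\nabla^mg_{k+j}=\chi^{(m)}(0)+O_{m,j}(N_k^{-1/2}).$$
If $m$ is even, the error is $O_{m,j}(1/N_k)$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_k$. By Lemma \ref{scale}, $N\asymp N_k$ and $\sigma\asymp\sqrt NL\ge N^{3/2}$. Fourier inversion gives
$$\nabla^mg_{k+j}=\frac1{2\pi}\int_{-\pi}^\pi(1-e^{i\theta})^me^{-ij\theta}\,\phi(\theta)e^{-ik\theta}\,d\theta.$$

First let $|\theta|\le\varepsilon/L$, where $\varepsilon\le1/4$ is a small absolute constant, and put $y=\sigma\theta$. By Lemma \ref{scale} and Taylor's formula,
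$$\psi(t-i\theta)-\psi(t)-ik\theta=-y^2/2+i\alpha y^3+O(y^4/N),$$
where $\alpha=\psi'''(t)/(6\sigma^3)$ is real and $O(N^{-1/2})$. Since $|y|\ll\varepsilon\sqrt N$, we can choose $\varepsilon$ so that the last term has modulus at most $y^2/4$. Then
\begin{align*}
\phi(\theta)e^{-ik\theta}&=e^{-y^2/2}(1+i\alpha y^3)+O\big(N^{-1}(y^4+y^6)e^{-y^2/4}\big),\\
\sigma^m(1-e^{i\theta})^me^{-ij\theta}&=(-iy)^m+O_{m,j}(|y|^{m+1}/\sigma).
\end{align*}
The range of $y$ is a symmetric interval of length $\asymp\sqrt N$. So this arc contributes
$$\frac1{\sqrt{2\pi}}\int_{\mathbb R}(-iy)^me^{-y^2/2}(1+i\alpha y^3)\,dy+O_{m,j}(1/N)$$
to $\sqrt{2\pi}\,\sigma^{m+1}\nabla^mg_{k+j}$. The first term is $\chi^{(m)}(0)+O_m(|\alpha|)$, and it is exactly $\chi^{(m)}(0)$ if $m$ is even.

It now suffices to show that $\sigma^{m+1}I\ll_m1/N$, where $I$ is the integral of $|\theta|^m|\phi(\theta)|$ over $\varepsilon/L\le|\theta|\le\pi$. If $L\le N^2$, this follows from (\ref{m1}), since then $\sigma\ll N^{5/2}$ and $I\ll_mN^2e^{-\gamma\varepsilon^2N}$.

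Suppose $L>N^2$, so that $N=b$. By (\ref{m1}), the part of $I$ with $|\theta|\le2C/L$ is $O_m(L^{-m-1}N^2e^{-\gamma\varepsilon^2N})$. On the rest we use (\ref{m2}). For $b$ large in terms of $m$,
$$\int_{2C/L}^\infty\theta^m\Big(\frac C{L\theta}\Big)^bd\theta\ll_m2^{-b}L^{-m-1},\qquad\Big(\frac{Cb}L\Big)^{b/2}\le\Big(\frac{C^2}L\Big)^{b/4}\le2^{-b}L^{-m-1}.$$
Since $\sigma^{m+1}\ll_mN^{(m+1)/2}L^{m+1}$, the proof is complete.
\end{proof}

When $b$ is fixed, the Gaussian is replaced by the B-spline
$$M(x)=M_b(x)=\frac1{(b-1)!}\sum_{l=0}^b(-1)^l\binom bl(x-l)_+^{b-1},$$
where $y_+=\max(y,0)$. This is the density of a sum of $b$ independent uniform variables on $[0,1]$. It is of class $C^{b-2}$, symmetric about $b/2$, positive on $(0,b)$ and zero elsewhere. It equals $x^{b-1}/(b-1)!$ on $[0,1]$. We write $A=a+1$ and $x_k=(k+b/2)/A$, also for half-integers $k$, so that $x_{ab-k}=b-x_k$.

\begin{lemma}\label{fixed}
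Fix integers $m\ge0$, $j$, and $b\ge\max(5,2m+1)$. Then, for all $a\ge b$ and $1\le k\le ab/2$,
$$b!\,\nabla^mc_{k+j}=A^{b-m-1}M^{(m)}(x_k)+O_{b,j}(k^{b-m-2}).$$
\end{lemma}

\begin{proof}
Let $n=b-m-1\ge2$. The left side is the coefficient of $q^{k+j}$ in $b!\,(1-q)^mG(q)$, which we expand by Lemma \ref{cyc}. The identity permutation gives $(1-q^A)^b/(1-q)^{n+1}$. In this series, the coefficient of $q^{k+j}$ is
$$\frac1{n!}\sum_{l=0}^b(-1)^l\binom bl(k+b/2-lA)_+^n+O_{b,j}(k^{n-1})=A^nM^{(m)}(x_k)+O_{b,j}(k^{n-1}).$$

Now take a permutation with $f$ fixed points and $s\ge1$ further cycles. We pair $\min(f,m)$ of the factors $1-q$ with fixed points, using $(1-q)[A]_q=1-q^A$. The term of this permutation becomes the product of a polynomial whose coefficients have absolute sum at most $2^m$, and of $s+f-\min(f,m)$ polynomials with coefficients in $\{0,1\}$. There are at most $n$ of the latter. Indeed, if $f\ge m$ we use $s+f\le b-1$, and if $f<m$ we use $s\le\lfloor b/2\rfloor\le b-m-1$. Hence the coefficient of $q^{k+j}$ in this term is $O_{b,j}(k^{n-1})$.
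\end{proof}

We also need a strict form of the log-concavity of $M$ and $M'$. Recall Brunn's theorem (see \cite{Ga}): for a convex body in $\mathbb R^{n+1}$, the $n$th root of the volume of its sections by parallel hyperplanes is concave on its support.

\begin{lemma}\label{spline}
Let $b\ge5$, $m\in\{0,1\}$ and $f=M^{(m)}$. Then $(f'^2-ff'')(x)\asymp_bx^{2(b-m-2)}$ for $0<x\le b/2$.
\end{lemma}

\begin{proof}
The function $M^{(b-2)}$ is piecewise linear, with value $(-1)^{l-1}\binom{b-2}{l-1}$ at $l=1,\dots,b-1$. So it has exactly $b-2$ zeros in $(0,b)$. All of $M,\dots,M^{(b-2)}$ vanish at $0$ and $b$. Thus, by Rolle's theorem, each differentiation adds at least one zero in $(0,b)$, and therefore exactly one. It follows that two consecutive functions in this list have no common zero in $(0,b)$, and that $M'>0$ on $(0,b/2)$.

We claim that $f^{1/n}$ is concave on $(0,b/2)$, where $n=b-m-1$. For $m=0$ this is Brunn's theorem for the unit cube, cut by the hyperplanes $y_1+\dots+y_b=x$. For $m=1$, consider the odd functions $f_l(s)=M_l'(l/2-s)$. We have $f_2=1$ on $(0,1)$ and $f_2=0$ on $(1,\infty)$. Since $M_{l+1}(x)=\int_0^1M_l(x-y)\,dy$, for $s\ge0$ we get
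$$f_{l+1}(s)=\int_{s-1/2}^{s+1/2}f_l(y)\,dy=\int_{|s-1/2|}^{s+1/2}f_l(y)\,dy.$$
Hence $f_b(s)$ is the volume of the section $s_b=s$ of the convex polytope of all $(s_2,\dots,s_b)$ such that $s_2\le1$ and $|s_{l+1}-1/2|\le s_l\le s_{l+1}+1/2$ for $2\le l<b$. Brunn's theorem applies again, and the claim is proved.

The claim gives $f'^2-ff''\ge f'^2/n$ on $(0,b/2]$. At a zero of $f'$, neither $f$ nor $f''$ vanishes, so $f'^2-ff''$ is nonzero there too. Therefore $f'^2-ff''$ is continuous and positive on $(0,b/2]$. On $(0,1]$ it equals $nx^{2n-2}/(n!)^2$, and the lemma follows.
\end{proof}

We can now prove log-concavity. For $0<k<ab$, let $\kappa_k=\log\big(c_k^2/(c_{k-1}c_{k+1})\big)$. Note that $\kappa_k=\kappa_{ab-k}$.

\begin{theorem}\label{lc}
There is an absolute constant $K$ such that, for all $a\ge b\ge5$,
$$\kappa_k\asymp N_k/k^2\qquad(K\le k\le ab/2).$$
In particular, $c_k^2>c_{k-1}c_{k+1}$ for $K\le k\le ab-K$. If $b\ge K$, then $c_k^2\ge c_{k-1}c_{k+1}$ for all $26\le k\le ab-26$.
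\end{theorem}

\begin{proof}
We have $1-e^{-\kappa_k}=\cL c_k/c_k^2=\cL g_k/g_k^2$, with $g$ as in Lemma \ref{llt}. Apply that lemma with $m=0,1,2$ to the right side of (\ref{L}). Since $\chi(0)=1$, $\chi'(0)=0$ and $\chi''(0)=-1$, we get $1-e^{-\kappa_k}=\sigma_k^{-2}(1+O(1/N_k))$. By Lemma \ref{scale}, $\sigma_k^{-2}\asymp N_k/k^2\le 1/N_k$. So there is an absolute constant $N_0$ such that
\begin{equation}\label{k1}
\kappa_k=\sigma_k^{-2}\big(1+O(1/N_k)\big)\asymp N_k/k^2\qquad\text{if }N_k\ge N_0.
\end{equation}
This covers all $b\ge N_0$ and $k\ge N_0^2$.

Now fix $b\ge5$. On $(0,b/2]$ we have $M(x)\asymp_bx^{b-1}$ and $|M^{(m)}(x)|\ll_bx^{b-m-1}$ for $m\le3$. Also, $Ax_k\asymp_bk$. Lemma \ref{fixed} with $m=0,1,2$ and (\ref{L}) therefore give
$$(b!)^2\cL c_k=A^{2b-4}(M'^2-MM'')(x_k)+O_b(k^{2b-5}),$$
and $b!\,c_k=A^{b-1}M(x_k)(1+O_b(1/k))$. Put $\Lambda=-(\log M)''$. By Lemma \ref{spline}, $\Lambda(x)\asymp_bx^{-2}$ on $(0,b/2]$. Thus, once $k$ exceeds a constant depending only on $b$,
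\begin{equation}\label{k2}
\kappa_k=A^{-2}\Lambda(x_k)\big(1+O_b(1/k)\big)\asymp_bk^{-2}.
\end{equation}
Using (\ref{k2}) for the finitely many $b$ with $5\le b<N_0$, we obtain the first assertion. The second follows by symmetry.

Finally, if $b\ge K$, then $c_k=p(k)$ for all $k\le K$. So in the degrees $26\le k<K$ the last assertion is the theorem of \cite{Ni,DP}.
\end{proof}

Theorem \ref{lc} is best possible in two respects. First, 26 cannot be lowered, because $p(25)^2=1958^2<1575\cdot2436=p(24)p(26)$. Second, no such $K$ exists for $b=2,3,4$. Indeed, for $k\le a$, $c_k$ is the coefficient of $q^k$ in $\prod_{j\le b}(1-q^j)^{-1}$. For $b=2$ it is $\lfloor k/2\rfloor+1$, so $\kappa_k<0$ for odd $k<a$. For $b=3$ it is the integer nearest to $(k+3)^2/12$, so $\kappa_k<0$ for $k\equiv1\pmod 6$, $k<a$. For $b=4$ it is a cubic with leading term $k^3/144$, plus $(-1)^kk/32+O(1)$, so $k^2\kappa_k=3+18(-1)^k+O(1/k)$ for $k<a$.

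Near the middle degree, the gaps are too small to be read off from Lemmas \ref{llt} and \ref{fixed} directly. We recover them by summing the $\kappa_j$, where no cancellation occurs.

\begin{theorem}\label{main}
Let $a\ge b\ge5$, with $(a,b)$ not in the list {\rm(\ref{nine})}, and let $2\le k\le ab/2$. Then, with absolute constants,
\begin{equation}\label{order}
c_k-c_{k-1}\ \asymp\ \frac{ab-2k+1}{ab}\cdot\frac{\min(b,\sqrt k)}{k}\cdot c_k.
\end{equation}
Moreover, as $N_k\to\infty$, uniformly in $a$, $b$ and $k$,
\begin{equation}\label{as1}
c_k=\frac{G(e^{-\tau(k)})\,e^{k\tau(k)}}{\sqrt{2\pi}\,\sigma_k}\big(1+O(1/N_k)\big),\qquad c_k-c_{k-1}=\tau(k-\tfrac12)\,c_k\big(1+O(1/N_k)\big).
\end{equation}
For fixed $b$ and $k\to\infty$, uniformly in $a$,
\begin{equation}\label{as2}
c_k-c_{k-1}=\frac{(a+1)^{b-2}}{b!}\,M_b'\Big(\frac{k+(b-1)/2}{a+1}\Big)\big(1+O_b(1/k)\big).
\end{equation}
\end{theorem}

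\begin{proof}
Let $\ell_k=\log(c_k/c_{k-1})$. Then $\kappa_j=\ell_j-\ell_{j+1}$, and $\ell_{ab-k+1}=-\ell_k$ by symmetry. Hence
\begin{equation}\label{tel}
2\ell_k=\sum_{j=k}^{ab-k}\kappa_j.
\end{equation}

Assume first that $k\ge K$, and put $\omega_j=N_j/j^2$. By Theorem \ref{lc}, $\kappa_j\asymp\omega_{\min(j,ab-j)}$ throughout the sum. For $j\ge k$ we have $(k/j)^2\le\omega_j/\omega_k\le(k/j)^{3/2}$. If $k\ge ab/4$, each of the $ab-2k+1$ terms is therefore $\asymp\omega_k\asymp N_k/(kab)$. If $k<ab/4$, the whole sum is $\ll k\omega_k$, and the terms with $j\le2k$ already contribute $\gg k\omega_k$. In both cases,
$$\ell_k\asymp\frac{ab-2k+1}{ab}\cdot\frac{N_k}k\le\frac1{N_k}.$$
Since $\delta_k/c_k=1-e^{-\ell_k}$, this proves (\ref{order}) for $k\ge K$.

If $2\le k<K$, then $1\le\delta_k\le c_k\le p(k)$ by strict unimodality \cite{PP,Za}, and $1/(2k)\le(ab-2k+1)/(ab)\le1$. So both sides of (\ref{order}) are $\asymp1$.

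The first formula in (\ref{as1}) is the case $m=j=0$ of Lemma \ref{llt}. For the second, Lemma \ref{scale} gives, for $2\le x\le ab/2$ and $t=\tau(x)$,
$$\Big|\frac d{dx}\log\sigma_x^2\Big|=\frac{|\psi'''(t)|}{\sigma^4(t)}\ll\frac1{NL}\ll\frac1x.$$
Recall that $\sigma_{ab-x}=\sigma_x$, and that $N_j\ge N_k$ for $j\ge k$. By (\ref{k1}), every term of (\ref{tel}) satisfies
$$\kappa_j=\big(1+O(1/N_k)\big)\int_{j-1/2}^{j+1/2}\frac{dx}{\sigma_x^2}=\big(1+O(1/N_k)\big)\big(\tau(j-\tfrac12)-\tau(j+\tfrac12)\big).$$
These differences are positive and add up to $2\tau(k-\frac12)$. Thus $\ell_k=\tau(k-\frac12)(1+O(1/N_k))$. Since $\ell_k\ll1/N_k$, we obtain (\ref{as1}).

Finally, fix $b$. The function $\Lambda$ is positive and $C^1$ on $(0,b)$, symmetric about $b/2$, and equal to $(b-1)/x^2$ on $(0,1]$. Hence $|\Lambda'/\Lambda|\ll_b1/\min(x,b-x)$. By (\ref{k2}), every term of (\ref{tel}) satisfies
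$$\kappa_j=\big(1+O_b(1/k)\big)\frac1A\int_{x_{j-1/2}}^{x_{j+1/2}}\Lambda(x)\,dx.$$
Summing, we get $\ell_k=A^{-1}(M'/M)(x_{k-1/2})(1+O_b(1/k))$. We also have $\ell_k\ll_b1/k$ and, by Lemma \ref{fixed}, $b!\,c_k=A^{b-1}M(x_{k-1/2})(1+O_b(1/k))$. This proves (\ref{as2}).
\end{proof}

The hypothesis on $(a,b)$ cannot be weakened, since in every excluded case other than $a=b=2$ some gap vanishes. As an example, let $a=b$ be even and $k=b^2/2$. Then $\tau(k)=0$ and $\sigma_k^2=b^2(2b+1)/12$, so (\ref{as1}) gives $\delta_k\sim3\sqrt3\cdot4^b/(\pi b^5)$. The bound of \cite{PP2} has order $2^b/b^{9/2}$ here, and this degree lies outside the range of the formula for $\delta_k$ in \cite{MPP}.

As a first further application of the same lemmas, we show that the Kronecker coefficients $\delta_k$ are themselves log-concave.

\begin{proposition}\label{gaps}
There is an absolute constant $K'$ such that $\delta_k^2>\delta_{k-1}\delta_{k+1}$ for all $a\ge b\ge7$ and $K'\le k\le ab/2-1$. If $b\ge K'$, then the sequence $\delta_1,\delta_2,\dots,\delta_{\lfloor ab/2\rfloor}$ is unimodal.
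\end{proposition}

\begin{proof}
Suppose first that $N_k$ is large, and take $t$ and $g$ as in Lemma \ref{llt}. Then $\delta_n=G(e^{-t})e^{t(n-1)}d_n$, where $d_n=(e^t-1)g_n+\nabla g_n$. So $\cL\delta_k$ and $\cL d_k$ have the same sign. Put $s=(e^t-1)\sigma_k\ge0$. By Lemma \ref{llt}, for $m=0,1,2$ and $j=0,1$,
$$\sqrt{2\pi}\,\sigma_k^{m+2}\nabla^md_{k+j}=s\chi^{(m)}(0)+\chi^{(m+1)}(0)+O\big((1+s)N_k^{-1/2}\big).$$
The three main terms are $s$, $-1$ and $-s$. By (\ref{L}),
$$2\pi\sigma_k^6\,\cL d_k=1+s^2+O\big((1+s)^2N_k^{-1/2}\big),$$
which is positive once $N_k$ exceeds an absolute constant.

For each of the finitely many remaining $b\ge7$, Lemma \ref{fixed} applies with $m=1,2,3$ and gives
$$(b!)^2\cL\delta_k=A^{2b-6}(M''^2-M'M''')(x_k)+O_b(k^{2b-7}).$$
By Lemma \ref{spline}, the main term is $\asymp_bk^{2b-6}$. This proves the first assertion.

If $b\ge K'$ and $1\le k\le K'$, then $\delta_k$ counts the partitions of $k$ with no part equal to 1. This number weakly increases with $k$, as one sees by adding 1 to the largest part. From $k=K'-1$ on, the gaps are positive and the ratios $\delta_{k+1}/\delta_k$ decrease. Hence the sequence is unimodal.
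\end{proof}

The bound $b\ge7$ is again sharp. For $b=6$ and $k\le a$, partial fractions show that $\delta_k$ is a quartic with leading term $k^4/17280$, plus $(-1)^kk^2/384+O(k)$. Hence $k^2\cL\delta_k/\delta_k^2=4+180(-1)^k+O(1/k)$ for $k<a$.

Our last application extends Ono's inequalities \cite{On} from a central window to all but boundedly many degrees, with no condition on $a/b$.

\begin{proposition}
For each $d\ge1$ there is a constant $K_d$ such that, if $a\ge b\ge K_d$ and $K_d\le k\le ab-K_d$, then the Jensen polynomial $\sum_{j=0}^d\binom djc_{k+j}X^j$ has $d$ distinct real roots, and $(\cL^dc)_k>0$.
\end{proposition}

\begin{proof}
The Jensen polynomials at $k$ and at $ab-k-d$ are the reverses of each other, and $\cL^dc$ is symmetric. So it suffices to prove both assertions eventually along any sequence of triples $(a,b,k)$ with $k\le ab/2$ and $N_k\to\infty$. Neither assertion is affected if we replace $c$ by the sequence $g$ of Lemma \ref{llt}.

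Write $\sigma=\sigma_k$. We say that a sequence $u$, depending on the triple, \emph{tends to} a smooth function $f$ if $\sigma^m\nabla^mu_{k+j}\to f^{(m)}(0)$ for all fixed $m$ and $j$. By Lemma \ref{llt}, $u=\sqrt{2\pi}\,\sigma g$ tends to $\chi$. With $Y=\sigma(1+1/X)$, the binomial theorem gives
$$\Big(\frac\sigma X\Big)^d\sum_{j=0}^d\binom dju_{k+j}X^j=\sum_{m=0}^d\binom dm\sigma^m\nabla^mu_{k+m}\,Y^{d-m}.$$
The right side converges coefficientwise to the Hermite polynomial $\sum_m\binom dm\chi^{(m)}(0)Y^{d-m}$, which has $d$ distinct real roots. Eventually, then, the right side has $d$ distinct real roots. They stay bounded while $\sigma\to\infty$, so they correspond to $d$ distinct real values of $X$.

Next, by (\ref{L}) and the rule $\nabla(uw)_n=u_n\nabla w_n+w_{n-1}\nabla u_n$, if $u$ tends to $f$, then $\sigma^2\cL u$ tends to $f'^2-ff''$. For $f=\lambda e^{-\nu y^2/2}$ with $\lambda,\nu>0$, this limit is $\nu f^2$, which has the same form. By induction, a positive multiple of $\cL^dg$ tends to a function that is positive at $0$. Hence $(\cL^dg)_k>0$ eventually.
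\end{proof}

\section{Acknowledgements}
Several of the ideas used here come from earlier work. The saddle point approach to restricted partitions is due to G. Szekeres \cite{Sz}, and Melczer, Panova and Pemantle \cite{MPP} used exponential tilting to estimate the gaps. The first formula in (\ref{as1}) extends asymptotics found in \cite{Sz,Ta,MPP}. For $m=0$ and $k$ proportional to $a$, Lemma \ref{fixed} is a result of Stanley and Zanello \cite{SZ}. The count of zeros in Lemma \ref{spline} is classical in spline theory \cite{CS}, and the use of the Brunn--Minkowski inequality for asymptotic multiplicities goes back to A. Okounkov \cite{Ok}. The passage from Jensen to Hermite polynomials follows M. Griffin, Ono, L. Rolen and D. Zagier \cite{GORZ}.

\end{document}
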